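\documentclass[11pt,a4paper]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=27mm]{geometry}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}
\theoremstyle{definition}
\newtheorem{claim}{Claim}
\newtheorem{problem}{Problem}
\newcommand{\uN}{\underline{N}}
\newcommand{\bx}{\mathbf{x}}
\newcommand{\by}{\mathbf{y}}

\begin{document}

\title{\bf\Large The exact range of the spectral Erd\H{o}s theorem\\ and its extension to long cycles}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Li and Ning proved that $N_n^k=K_k\vee(K_{n-2k}+kK_1)$ has the largest (signless Laplacian) spectral radius among non-Hamiltonian graphs of order $n$ and minimum degree at least $k$, provided that $n$ is at least quadratic in $k$. Liu, Ning and Wang recently showed that, for every $n$, the maximum is attained by some $N_n^s$ with $k\le s<n/2$. We prove that $s$ is always $k$ or $\lfloor(n-1)/2\rfloor$, and we determine exactly the pairs $(n,k)$ for which the theorem of Li and Ning is true. The threshold is $n=4.876\ldots k+O(1)$ for the spectral radius and $n=5.894\ldots k+O(1)$ for the signless Laplacian. We also obtain the results for Hamilton paths, and a stability theorem valid for all $n$. Finally, with no connectivity assumption, we solve the same extremal problem for graphs of circumference at most $c$, for all $n>c\ge\max\{2k,4\}$ apart from three pairs $(n,c)$.
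\end{abstract}

\section{Introduction}

We write $e(G)$ and $\delta(G)$ for the number of edges and the minimum degree of a graph $G$. Disjoint union and join are denoted by $+$ and $\vee$, and $kG$ consists of $k$ disjoint copies of $G$. Isomorphic graphs are regarded as equal. The \emph{circumference} of $G$ is the greatest length of a cycle in $G$, and $G$ is \emph{traceable} if it has a Hamilton path.

Let $A(G)$ and $D(G)$ be the adjacency matrix and the degree matrix of $G$. Throughout the paper we fix a real number $\beta\ge0$, put
$$M(G)=A(G)+\beta D(G),$$
and denote by $\lambda(G)$ the largest eigenvalue of $M(G)$. For $\beta=0$ this is the \emph{spectral radius} $\rho(G)$, and for $\beta=1$ it is the \emph{signless Laplacian spectral radius} $q(G)$. In general it is a constant multiple of Nikiforov's $A_\alpha$-spectral radius \cite{N17}, with $\alpha=\beta/(1+\beta)$.

\subsection{Hamiltonicity and traceability of graphs}

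For integers $n>c$ and $0\le s\le c/2$, let
$$W_{n,c}^s=K_s\vee\bigl(K_{c+1-2s}+(n-c-1+s)K_1\bigr).$$
If $s\ge1$, this graph has minimum degree $s$ and circumference at most $c$. Following \cite{LN}, we write
$$N_n^s=W_{n,n-1}^s,\qquad \uN_n^s=W_{n,n-2}^s,\qquad L_n^s=K_1\vee(K_s+K_{n-s-1}).$$
The graphs $N_n^s$ and $L_n^s$ with $s\geq 1$ are non-Hamiltonian, and $\uN_n^s$ is non-traceable. Erd\H{o}s showed in 1962 that only two of the graphs $N_n^s$ matter for the number of edges.

\begin{theorem}[Erd\H{o}s \cite{E}]\label{ThEr}
Let $1\le k\le t=\lfloor(n-1)/2\rfloor$. If $G$ is a non-Hamiltonian graph of order $n$ with $\delta(G)\ge k$, then $e(G)\le\max\{e(N_n^k),e(N_n^t)\}$.
\end{theorem}

Building on work of Fiedler and Nikiforov \cite{FN}, Li and Ning asked for the spectral version of this theorem. They considered the following two statements about graphs $G$ of order $n$.
\begin{itemize}
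\item[$(S_0)$] If $\delta(G)\ge k$ and $\lambda(G)\ge\lambda(N_n^k)$, then $G$ is Hamiltonian or $G=N_n^k$.
\item[$(S_1)$] If $\delta(G)\ge k$ and $\lambda(G)\ge\lambda(\uN_n^k)$, then $G$ is traceable or $G=\uN_n^k$.
\end{itemize}

\begin{theorem}[Li and Ning \cite{LN}]\label{ThLN}
Let $k\ge1$. For $\lambda=\rho$, statement $(S_0)$ holds if $n\ge\max\{6k+5,(k^2+6k+4)/2\}$, and $(S_1)$ holds if $n\ge\max\{6k+10,(k^2+7k+8)/2\}$. For $\lambda=q$, the same is true with the quadratic terms replaced by $(3k^2+5k+4)/2$ and $(3k^2+9k+8)/2$, respectively.
\end{theorem}

Nikiforov \cite{N16}, Ge and Ning \cite{GN}, and Li, Liu and Peng \cite{LLP} weakened the spectral hypothesis at the cost of a larger $n$. For the bipartite problem of \cite{LN}, see Hu \cite{Hu}. The closest result to ours is the following recent theorem, which was proved for a wide class of graph parameters and has a counterpart for paths.

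\begin{theorem}[Liu, Ning and Wang \cite{LNW}]\label{ThLNW}
Let $1\le k\le t=\lfloor(n-1)/2\rfloor$. Among non-Hamiltonian graphs of order $n$ with minimum degree at least $k$, every graph maximizing $\lambda$ is one of $N_n^k,N_n^{k+1},\ldots,N_n^t$.
\end{theorem}

Theorem \ref{ThLNW} does not say which of these graphs is extremal, so it does not by itself enlarge the range of Theorem \ref{ThLN}. This leaves the following problem.

\begin{problem}\label{Pr1}
Determine the extremal graphs in Theorem \ref{ThLNW}. In particular, for which $n$ and $k$ are $(S_0)$ and $(S_1)$ true?
\end{problem}

We first show that Theorem \ref{ThEr} holds word for word with $\lambda$ in place of $e$.

\begin{theorem}\label{ThTwo}
Let $G$ be a graph of order $n$ with $\delta(G)\ge k$.\\
(1) If $0\le k\le t=\lfloor n/2\rfloor-1$ and $G$ is non-traceable, then $\lambda(G)\le\max\{\lambda(\uN_n^k),\lambda(\uN_n^t)\}$.\\
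(2) If $1\le k\le t=\lfloor(n-1)/2\rfloor$ and $G$ is non-Hamiltonian, then $\lambda(G)\le\max\{\lambda(N_n^k),\lambda(N_n^t)\}$.\\
In both parts, equality holds only if $G$ is one of the two graphs on the right.
\end{theorem}

The next theorem decides between the two graphs, and so solves Problem \ref{Pr1} for $\rho$ and $q$. We may assume $k<t$, since for $k=t$ the two graphs coincide.

\begin{theorem}\label{ThRange}
Let $\lambda\in\{\rho,q\}$, $d\in\{0,1\}$, $c=n-1-d$ and $1\le k<t=\lfloor c/2\rfloor$. Put $\theta=\lambda(W_{n,c}^t)$ and
$$g(k)=a_1-a_2(k+t)-2(k^2+kt+t^2),$$
where
$$\begin{array}{lll}
a_1=\theta(\theta+1)-d(\theta-c), & a_2=\theta-c+2d & \mbox{if }\lambda=\rho,\\[2pt]
a_1=(\theta-n+2)(\theta+2c)-2d(\theta-c), & a_2=4\theta-4c+2 & \mbox{if }\lambda=q.
\end{array}$$
(1) The difference $\lambda(W_{n,c}^k)-\lambda(W_{n,c}^t)$ has the same sign as $g(k)$. Hence $(S_d)$ holds if and only if $g(k)>0$.\\
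(2) Statement $(S_d)$ holds for $\rho$ if $n\ge5k+3d$, and for $q$ if $n\ge6k+4d$.\\
(3) There is an absolute constant $C$ such that $(S_d)$ holds if $n\ge\gamma_\lambda k+C$ and fails if $n\le\gamma_\lambda k-C$, where
$$\gamma_\rho=\frac{1+\sqrt5+\sqrt{38+2\sqrt5}}{2}=4.876\ldots,\qquad
\gamma_q=\frac{4+\sqrt2+\sqrt{18+16\sqrt2}}{2}=5.894\ldots.$$
\end{theorem}

For example, let $n=2t+1$ and $k<t$. Then $(S_0)$ holds for $\rho$ if and only if
$$k\left(4k+t-1+\sqrt{5t^2+2t+1}\right)<2t(t+1).$$

Stability versions of Theorem \ref{ThEr} are due to Li and Ning \cite{LN} and to F\"uredi, Kostochka and Luo \cite{FKL}. We prove the spectral analogue for all $n$.

\begin{theorem}\label{ThStab}
Let $1\le k<t=\lfloor(n-1)/2\rfloor$, and let $G$ be a graph of order $n$ with $\delta(G)\ge k$. If
$$\lambda(G)>\max\{\lambda(N_n^{k+1}),\lambda(N_n^t)\},$$
then $G$ is Hamiltonian or $G$ is a subgraph of $N_n^k$ or $L_n^k$.
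\end{theorem}

The graphs $N_n^{k+1}$ and $N_n^t$ show that this bound cannot be lowered.

\subsection{Long cycles in graphs}

A graph of order $n$ is non-Hamiltonian exactly when its circumference is at most $n-1$. Problem \ref{Pr1} is therefore a special case of the next one.

\begin{problem}\label{Pr2}
Let $n>c\ge2k$. Determine the maximum of $\lambda(G)$ over all graphs $G$ of order $n$ with $\delta(G)\ge k$ and circumference at most $c$.
\end{problem}

For the number of edges of 2-connected graphs, this is the subject of Kopylov's theorem \cite{Ko} and of Woodall's conjecture \cite{W}; see \cite{MN,NP}. Ai, Lei, Ning and Shi \cite{ALNS} proved that a 2-connected graph with given order, circumference at most $c$ and maximum $\rho$ or $q$ is some $W_{n,c}^s$. The recent preprint \cite{X}, of which we have seen only an extract, adds a minimum degree condition to their framework. For graphs that need not be 2-connected, and with no degree condition, Gao and Hou \cite{GH} determined the maximum of $\rho$ when $n\ge13\lfloor c/2\rfloor^2$, and Li and Ning \cite{LN2} did so when $n-c=O(\sqrt n)$. Our result is the following.

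\begin{theorem}\label{ThCirc}
Let $n>c\ge4$ and $1\le k\le t=\lfloor c/2\rfloor$. Let $G$ be a graph of order $n$ with $\delta(G)\ge k$ and circumference at most $c$.\\
(1) If $G$ is 2-connected, then $\lambda(G)\le\max\{\lambda(W_{n,c}^{\max\{k,2\}}),\lambda(W_{n,c}^t)\}$.\\
(2) If $n\le2c-1$, then $\lambda(G)\le\max\{\lambda(W_{n,c}^k),\lambda(W_{n,c}^t),\lambda(L_n^j)\}$, where $j=\max\{k,n-c\}$.\\
(3) If $n\ge2c$ and $(n,c)\notin\{(10,5),(11,5),(12,5)\}$, then $\lambda(G)\le\lambda(W_{n,c}^t)$.\\
In each part, equality holds only if $G$ is one of the graphs on the right.
\end{theorem}

Every graph on the right satisfies the hypotheses of its part, so all three bounds are attained. When $k=1$ the degree condition may be dropped, because joining components by bridges increases $\lambda$ and creates no cycle. Thus the theorem contains a spectral Erd\H{o}s--Gallai theorem for cycles. We do not settle the three pairs excluded in (3). Some exclusion is necessary, since $\rho(K_1\vee(2K_4+K_1))>4.7>\rho(W_{10,5}^2)$.

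The reduction to the family $W_{n,c}^s$ (Lemmas \ref{LeCore}, \ref{LeKel} and \ref{LeType}) follows \cite{Ko,ALNS,LNW}; see also \cite{X}. We claim no novelty for it, and include proofs because we need a weighted form. The new ingredients are the convexity argument of Lemma \ref{LeConv}, the resulting exact thresholds, and the treatment of graphs with cut vertices.

\section{Preliminaries}

The first subsection describes graphs without long cycles. The second compares the eigenvalues of the graphs that arise.

\subsection{Structural lemmas}

We use three classical results. For a path $P$, let $d_P(v)$ be the number of neighbors of $v$ on $P$.

\begin{theorem}[P\'osa \cite{P}]\label{ThPo}
A non-Hamiltonian graph of order $n\ge3$ has, for some integer $s$ with $1\le s<n/2$, at least $s$ vertices of degree at most $s$.
\end{theorem}

\begin{theorem}[Ore \cite{O}]\label{ThOre}
In an edge-maximal non-Hamiltonian graph of order $n\geq3$, any two nonadjacent vertices have degree sum at most $n-1$.
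\end{theorem}

\begin{theorem}[Kopylov \cite{Ko}]\label{ThKo}
If a 2-connected graph contains a path $P$ with ends $u$ and $v$, then its circumference is at least $\min\{|V(P)|,d_P(u)+d_P(v)\}$.
\end{theorem}

Let $n>c$ and $0\le s\le c/2$. A graph of order $n$ is of \emph{type $(c,s)$} if its vertices can be ordered $v_1,\ldots,v_n$ so that each $v_i$ with $i>c+1-s$ has at most $s$ earlier neighbors. Spanning subgraphs inherit the type. If $s\ge1$, then $v_n$ has degree at most $s$, so $s\ge\delta(G)$.

\begin{lemma}[Kopylov \cite{Ko}]\label{LeCore}
Let $n>c\ge4$ and $t=\lfloor c/2\rfloor$. Let $G$ be a 2-connected graph of order $n$ with circumference at most $c$. Then $G$ is of type $(c,s)$ for some $s$ with $\max\{2,\delta(G)\}\le s\le t$. If $G$ is edge-maximal with circumference at most $c$, we may also require that $s=t$ or that $G$ has a maximal clique of order $c+1-s$.
\end{lemma}

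\begin{proof}
We may assume that $G$ is edge-maximal. Then any two nonadjacent vertices are joined by a path with more than $c$ vertices. We first observe that
\begin{equation}\label{EqXY}
\mbox{if $\delta(G[X])+\delta(G[Y])>c$, then all distinct $u\in X$ and $v\in Y$ are adjacent.}
\end{equation}
Otherwise, let $P$ be a longest path joining two nonadjacent vertices $u\in X$ and $v\in Y$. It has more than $c$ vertices. If $u$ has a neighbor $u'\in X$ outside $P$, then $u'v$ is an edge by the choice of $P$, and we obtain a cycle longer than $c$. So $d_P(u)\ge\delta(G[X])$, and similarly $d_P(v)\ge\delta(G[Y])$. This contradicts Theorem \ref{ThKo}.

Let $U_i$ be the set that remains when vertices of degree at most $i$ are deleted one at a time for as long as possible. It is the largest set inducing a subgraph of minimum degree greater than $i$. If $U_t=\emptyset$, the reverse order of deletion shows that $G$ is of type $(c,t)$.

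Otherwise $U_t$ is a clique by (\ref{EqXY}). It is a maximal clique, and its order $r$ is at least $t+2$. Since $G$ is 2-connected and $n>c\ge r$, there is a cycle longer than $r$. Thus $s=c+1-r$ satisfies $2\le s\le t$, and $U_t\subseteq U_s$. By (\ref{EqXY}) with $X=U_t$ and $Y=U_s$, a vertex of $U_s\setminus U_t$ would be adjacent to all of $U_t$. Hence $U_s=U_t$, and $G$ is of type $(c,s)$.
\end{proof}

\begin{lemma}\label{LeCut}
Let $G$ be a graph of order $n\ge3$ with $\delta(G)\ge k\ge1$. If $G$ is not 2-connected, then $G\subseteq L_n^a$ for some $a$ with $k\le a\le(n-1)/2$.
\end{lemma}

\begin{proof}
There is a vertex $v$ such that $G-v$ is disconnected. Take $a$ to be the order of a smallest component of $G-v$.
\end{proof}

\subsection{Spectral inequalities}

For every vector $\bx$ we have
\begin{equation}\label{EqForm}
\bx^TM(G)\bx=\sum_{uv\in E(G)}\bigl(2x_ux_v+\beta x_u^2+\beta x_v^2\bigr).
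\end{equation}
On nonnegative vectors, each summand is nondecreasing in both variables. If $G$ is connected, then $\lambda(G)$ has a positive eigenvector, the \emph{Perron vector}. It is invariant under automorphisms, and every proper subgraph of $G$ has smaller $\lambda$.

The \emph{Kelmans operation} \cite{Ke} forms the graph $G[w\to u]$ by replacing the edge $wz$ with $uz$ for every $z\in N(w)\setminus(N(u)\cup\{u\})$. Exchanging the names of $u$ and $w$ turns $G[w\to u]$ into $G[u\to w]$. The next lemma is well known; compare \cite{WXH,LN,LNW}.

\begin{lemma}\label{LeKel}
Let $G'=G[w\to u]$.\\
(1) If $\bx\ge0$ and $x_u\ge x_w$, then $\bx^TM(G)\bx\le\bx^TM(G')\bx$.\\
(2) If $G$ is connected and not isomorphic to $G'$, then $\lambda(G)<\lambda(G')$.
\end{lemma}

\begin{proof}
Part (1) follows from (\ref{EqForm}). For (2), let $\bx$ be the Perron vector of $G$. By symmetry we may assume $x_u\ge x_w$, so $\lambda(G)\le\lambda(G')$ by (1). Equality would give $M(G')\bx=M(G)\bx$. This fails in the coordinate $u$, because $u$ gains a neighbor and loses none.
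\end{proof}

\begin{lemma}\label{LeType}
Let $G$ be a graph of order $n$ and type $(c,s)$, where $s\ge1$.\\
(1) We have $\lambda(G)\le\lambda(W_{n,c}^s)$, with equality only if $G=W_{n,c}^s$.\\
(2) Let $\bx\ge0$ have its largest entry at $v$. Then there is a copy $W$ of $W_{n,c}^s$ on $V(G)$ such that $v$ is adjacent in $W$ to all other vertices and $\bx^TM(G)\bx\le\bx^TM(W)\bx$.
\end{lemma}

\begin{proof}
Put $r=c+1-s>s$. Add edges so that $v_1,\ldots,v_r$ form a clique and every later vertex has exactly $s$ earlier neighbors. Call such a graph \emph{full}. Full graphs are connected, so it suffices to treat the case that $G$ is full.

Let $S=\{v_1,\ldots,v_s\}$. Suppose there is an index $i>r$ such that the set of earlier neighbors of $v_i$ is not $S$, and take the least one. Choose $u\in S$ nonadjacent to $v_i$, and an earlier neighbor $w\notin S$ of $v_i$. The vertex $u$ is adjacent to all other vertices among $v_1,\ldots,v_{i-1}$. So the operation $w\to u$ moves only edges $wv_l$ with $l\ge i$, and it does move $wv_i$. The new graph is full, and the sum of the degrees in $S$ has increased. After finitely many steps we reach $W_{n,c}^s$. Now (1) follows from Lemma \ref{LeKel}(2).

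For (2), perform each operation in the direction of the larger entry of $\bx$, renaming the two vertices if necessary. By Lemma \ref{LeKel}(1), we obtain a copy $W'$ of $W_{n,c}^s$ with $\bx^TM(G)\bx\le\bx^TM(W')\bx$. If $v$ does not have degree $n-1$ in $W'$, let $u$ be a vertex that does, and take $W=W'[u\to v]$.
\end{proof}

Fix $n>c$ and put $d=n-c-1$. For a \emph{real} number $s\in(0,c/2]$, let $p=c+1-2s$, $m=d+s$ and
$$B(s)=\begin{pmatrix}s-1+\beta(n-1)&p&m\\ s&p-1+\beta(c-s)&0\\ s&0&\beta s\end{pmatrix}.$$
This matrix is self-adjoint for the inner product with weights $(s,p,m)$. Its largest eigenvalue, which we denote by $\lambda(s)$, has a positive eigenvector. If $s$ is an integer, then $B(s)$ is the quotient matrix of $M(W_{n,c}^s)$, and so $\lambda(s)=\lambda(W_{n,c}^s)$. We also set $\lambda(0)=\lambda(W_{n,c}^0)=(1+\beta)c$.

\begin{lemma}\label{LeConv}
If $0\le a<s<b\le c/2$, then $\lambda(s)<\max\{\lambda(a),\lambda(b)\}$.
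\end{lemma}

\begin{proof}
Let $(x,y,z)$ be a positive eigenvector of $B(s)$ for $\lambda(s)$. We keep these three numbers fixed and vary the sizes of the parts. For $\sigma\in[0,c/2]$, put $p=c+1-2\sigma$, $m=d+\sigma$ and
\begin{align*}
F(\sigma)={}&\sigma\bigl(\sigma-1+\beta(n-1)\bigr)x^2+p\bigl(p-1+\beta(c-\sigma)\bigr)y^2+\beta\sigma mz^2\\
&+2\sigma pxy+2\sigma mxz-\lambda(s)\bigl(\sigma x^2+py^2+mz^2\bigr).
\end{align*}
Then $F(s)=0$. By the Rayleigh principle, $F(\sigma)>0$ implies $\lambda(\sigma)>\lambda(s)$, also when $\sigma=0$. Now $F$ is a quadratic polynomial in $\sigma$ with leading coefficient
$$(x-2y)^2+2xz+\beta(2y^2+z^2)>0.$$
So $F$ is strictly convex, and $F(a)>0$ or $F(b)>0$.
\end{proof}

The last lemma will show that, for $n\ge2c$, cliques sharing one vertex cannot compete with $W_{n,c}^t$.

\begin{lemma}\label{LeWind}
Let $c\ge4$, $t=\lfloor c/2\rfloor$ and $n\ge2c$, with $n\ge13$ if $c=5$. Let $\mu$ be the largest root of
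$$\bigl(X-\beta(n-1)\bigr)\bigl(X+1-(1+\beta)(c-1)\bigr)=n-1.$$
Then $\lambda(W_{n,c}^t)>\mu$.
\end{lemma}

\begin{proof}
Put $\xi=\mu-\beta(n-1)>0$, so that
\begin{equation}\label{EqXi}
\xi\bigl(\xi+\beta(n-c)-c+2\bigr)=n-1.
\end{equation}
Let $\xi_0$ be the positive root of $\xi_0(\xi_0-c+2)=n-1$. Then $\xi\le\xi_0$ and $\xi_0\ge c-1$. Hence
\begin{equation}\label{EqXi0}
\xi_0=c-2+\frac{n-1}{\xi_0}\le c-1+\frac{n-c}{c-1}.
\end{equation}

The graph $W_{n,c}^t$ is the join of $K_t$ with a graph of order $n-t$ and average degree $\varepsilon=2(c-2t)/(n-t)$. Consider vectors that are constant on each of these two parts. They show that $\lambda(W_{n,c}^t)$ is at least the largest root of
$$\bigl(X-\beta(n-1)-t+1\bigr)\bigl(X-\beta t-\varepsilon\bigr)=t(n-t).$$
It suffices to prove that the left side is less than $t(n-t)$ at $X=\mu$. Put $\eta=(c-1-t)/(n-c)$. If we eliminate $\beta$ by (\ref{EqXi}), the left side at $X=\mu$ becomes $R(\xi)$, where
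$$R(z)=(z-t+1)\left((1+\eta)\Bigl(\frac{n-1}{z}+c-2\Bigr)-\eta z-\varepsilon\right).$$

Let $0<z\le\xi_0$. By (\ref{EqXi0}) and $c-1-t\le(c-1)/2$, we have $2\eta z\le2\eta(c-1)+1$. Therefore
\begin{align*}
R'(z)&=(1+\eta)\Bigl(\frac{(t-1)(n-1)}{z^2}+c-2\Bigr)-\eta(2z-t+1)-\varepsilon\\
&>c-3-\varepsilon-\eta(c-t+1).
\end{align*}
The last expression is positive. Indeed, for $c=4$ we have $\eta\le1/4$ and $\varepsilon=0$. For $c=5$ we have $\eta\le1/4$ and $\varepsilon<1$. For $c\ge6$ we have $\eta\le1/2$, $t\ge3$ and $\varepsilon<1$. It follows that
$$R(\xi)\le R(\xi_0)=(\xi_0-t+1)(\xi_0-\varepsilon)=n-1+(c-1-t)\xi_0-\varepsilon(\xi_0-t+1).$$
It remains to check that $R(\xi_0)<t(n-t)$.

If $c=2t$, then (\ref{EqXi0}) gives $R(\xi_0)<\frac32n+2t^2-4t$. This is at most $t(n-t)$, since $n\ge4t$ and $t\ge2$.

If $c=2t+1$, then (\ref{EqXi0}) gives $R(\xi_0)<\frac32n+2t^2-t-\frac32$. This is at most $t(n-t)$ if $t\ge4$ and $n\ge4t+2$, and also if $t=3$ and $n\ge15$. If $t=2$ and $n\ge14$, then $(n-3)(n-9)>4(n-1)$, so $2\xi_0<n-3$ and $R(\xi_0)<2(n-2)$. Two pairs remain. For $(n,c)=(14,7)$ we have $\xi_0<6.9$ and $R(\xi_0)<4.9\cdot6.72<33$. For $(n,c)=(13,5)$ we have $\xi_0<5.28$ and $R(\xi_0)<4.28\cdot5.1<22$.
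\end{proof}

\section{Proofs of the theorems}

\noindent\textbf{Proof of Theorem \ref{ThTwo}.}

(1) The graph $G\vee K_1$ is non-Hamiltonian. By Theorem \ref{ThPo} applied to this graph, there is an integer $s$ with $0\le s\le t$ such that $G$ has $s+1$ vertices of degree at most $s$. Clearly $s\ge k$. Placing these vertices last, we see that $G$ is of type $(n-2,s)$. Hence $\lambda(G)\le\lambda(\uN_n^s)$, with equality only if $G=\uN_n^s$. This is Lemma \ref{LeType}(1) if $s\ge1$, and it follows from $G\subseteq K_{n-1}+K_1$ if $s=0$. By Lemma \ref{LeConv}, $\lambda(\uN_n^s)<\max\{\lambda(\uN_n^k),\lambda(\uN_n^t)\}$ unless $s\in\{k,t\}$.

(2) By Theorem \ref{ThPo}, $G$ is of type $(n-1,s)$ for some $s$ with $k\le s\le t$. Apply Lemmas \ref{LeType}(1) and \ref{LeConv} in the same way. \hfill$\Box$

\bigskip\noindent\textbf{Proof of Theorem \ref{ThRange}.}

(1) Let $f(X,s)=\det(XI-B(s))$. Expanding the determinant for $\beta=0$ and for $\beta=1$ gives
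$$f(X,s)=f(X,0)+a_1s-a_2s^2-2s^3,$$
where $a_1$ and $a_2$ are as in the theorem with $X$ in place of $\theta$. Since $f(\theta,t)=0$, we obtain
\begin{equation}\label{EqFG}
f(\theta,k)=f(\theta,k)-f(\theta,t)=(k-t)g(k).
\end{equation}
Delete the second row and column of $B(k)$. The resulting nonnegative matrix is entrywise at most the corresponding submatrix of $B(t)$, so its eigenvalues are less than $\theta$. By interlacing, the two smaller eigenvalues of $B(k)$ are less than $\theta$. Thus $f(\theta,k)$ has the sign of $\theta-\lambda(k)$, and the first assertion follows from (\ref{EqFG}).

If $\lambda(k)>\theta$, then $(S_d)$ holds by Theorem \ref{ThTwo}. Otherwise $W_{n,c}^t$ is a counterexample to $(S_d)$.

(2) Put $\tau=c/2$, so that $n=2\tau+1+d$. In this part only, define $\theta$ and $g$ with the real number $\tau$ in place of $t$. Identity (\ref{EqFG}) remains valid with $\tau$ in place of $t$. So $g(k)>0$ implies $\lambda(k)>\lambda(\tau)$, and then $\lambda(k)>\lambda(t)$ by Lemma \ref{LeConv}. Hence it suffices to prove $g(k)>0$. As $p=1$ in $B(\tau)$, the number $\theta$ is the largest eigenvalue of
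$$\begin{pmatrix}\tau-1+\beta(n-1)&n-\tau\\ \tau&\beta\tau\end{pmatrix}.$$

First let $\lambda=\rho$. Then $\theta^2=(\tau-1)\theta+\tau(\tau+1+d)$, and $g$ simplifies to
$$g(k)=\tau(\tau+1+d)-(k+d)(\theta+2k).$$
Since $\tau\ge2$, the quadratic equation gives $\theta<1.7\tau$. If $d=0$, then $k\le(2\tau+1)/5$ and
$$k(\theta+2k)<(0.4\tau+0.2)(2.5\tau+0.4)<\tau(\tau+1).$$
If $d=1$, then $k\le(2\tau-1)/5$ and $(k+1)(\theta+2k)<(0.4\tau+0.8)\cdot2.5\tau=\tau(\tau+2)$.

Now let $\lambda=q$. Then $\theta^2=(4\tau-1+d)\theta-2\tau(\tau-1)$, which gives $\theta>3.4\tau-0.5+d$ and
$$\tfrac12g(k)=(\tau-d-2k)\theta-2\tau(\tau-1)+(3\tau-1)k-k^2.$$
This is decreasing for $k\ge0$, so it suffices to evaluate it at $k_0=(2\tau+1-3d)/6\geq k$. There $\tau-d-2k_0=(\tau-1)/3$. If $d=0$, then
$$\tfrac12g(k_0)>\frac{\tau^2+34\tau}{45}-\frac1{36}>0.$$
If $d=1$, then $\tau\ge4$ and
$$\tfrac12g(k_0)>(\tau-1)\Bigl(\frac{\tau}{45}-\frac1{18}\Bigr)>0.$$

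(3) The graph $W_{n,c}^t$ differs from $K_t\vee(n-t)K_1$ in at most one edge, and $t=n/2+O(1)$. So $\theta=\frac{1+\sqrt5}{4}n+O(1)$ for $\rho$, and $\theta=(1+\frac{\sqrt2}{2})n+O(1)$ for $q$. Uniformly in $k<t$, this gives
$$g(k)=\begin{cases}\frac14\bigl(n^2-(1+\sqrt5)nk-8k^2\bigr)+O(n)&\mbox{if }\lambda=\rho,\\[3pt]
\frac{\sqrt2}{2}\bigl(n^2-(4+\sqrt2)nk-2\sqrt2k^2\bigr)+O(n)&\mbox{if }\lambda=q.\end{cases}$$
In each case the quadratic form equals $(n-\gamma_\lambda k)(n+\gamma'k)$ for some $\gamma'>0$. The assertion now follows from (1). \hfill$\Box$

\bigskip\noindent\textbf{Proof of Theorem \ref{ThStab}.}

We may assume that $G$ is an edge-maximal non-Hamiltonian graph. By Lemmas \ref{LeType}(1) and \ref{LeConv}, $G$ is not of type $(n-1,s)$ for any $s$ with $k<s\le t$. If $G$ is not 2-connected, then $G\subseteq L_n^a$ with $k\le a\le t$ by Lemma \ref{LeCut}. Since $L_n^a$ is of type $(n-1,a)$, we get $a=k$.

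Suppose that $G$ is 2-connected. By Lemma \ref{LeCore}, it has a maximal clique $U$ of order $n-k$. From here we follow the proof of \cite[Lemma 2]{LN}. Let $H=G-U$, and let $U'$ be the set of vertices of $U$ with a neighbor in $H$. Put $r=|U'|\ge2$. Every vertex of $H$ has a non-neighbor in $U$, so it has degree exactly $k$ by Theorem \ref{ThOre}. Every vertex of $U'$ has degree at least $n-k$, so by the same theorem it is adjacent to all of $H$. Thus $H$ is $(k-r)$-regular of order $k$. If $r=k$, then $G=N_n^k$.

Assume $r<k$. We show that $H$ can be covered by at most $r-1$ disjoint paths. A longest path $P$ in $H$ has at least $k-r+1$ vertices. If it has more, use $P$ and single vertices. Otherwise each end of $P$ is adjacent to all other vertices of $P$, so $V(P)$ spans a component of $H$. The other $r-1$ vertices then contain an edge, and we use $P$, this edge and single vertices. Linking the paths through distinct vertices of $U'$ and returning through the rest of $U$, we obtain a Hamilton cycle, a contradiction. \hfill$\Box$

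\bigskip\noindent\textbf{Proof of Theorem \ref{ThCirc}.}

Part (1) follows from Lemmas \ref{LeCore}, \ref{LeType}(1) and \ref{LeConv}. We prove (2) and (3) together. Let $\lambda_*$ be the right side of the inequality in question, and suppose $\lambda(G)\ge\lambda_*$. We must show that $G$ is one of the listed graphs.

Put $\Lambda=\lambda_*-\beta(n-1)$. For a graph $H$ and a vector $\by\ge0$ on $V(H)$, define
$$\Phi(H,\by)=2\sum_{u\in V(H)}y_u+\by^TM(H)\by-(\lambda_*-\beta)\by^T\by.$$
This is additive over disjoint unions. If $H$ has order $n-1$ and $\bx=(1,\by)$, then
$$\bx^T\bigl(M(K_1\vee H)-\lambda_*I\bigr)\bx=\Phi(H,\by)-\Lambda.$$
So the following hold for $H$ of order $n-1$.
\begin{itemize}
\item[(a)] If $\lambda(K_1\vee H)\le\lambda_*$, then $\Phi(H,\by)\le\Lambda$ for every $\by$.
\item[(b)] If $\lambda(K_1\vee H)\ge\lambda_*$ and $(1,\by)$ is the Perron vector of $K_1\vee H$, then $\Phi(H,\by)\ge\Lambda$.
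\end{itemize}

Let $b=n-1-j$ in part (2), and $b=c-1$ in part (3). Then $\lambda_*+1>(1+\beta)b$. In part (2) this holds because $K_{b+1}\subseteq L_n^j$, and in part (3) it follows from Lemma \ref{LeWind}. Hence
$$\varphi(h)=\frac{h}{\lambda_*+1-(1+\beta)h}$$
is strictly convex on $[0,b]$, with $\varphi(0)=0$. Let $H$ have order $h\le b$. Since $\lambda(H)\le(1+\beta)(h-1)$, maximizing one coordinate at a time gives
\begin{equation}\label{EqPhi}
\Phi(H,\by)\le\varphi(h),
\end{equation}
with equality for $H=K_h$ and a suitable constant vector $\by$. In part (2) we have $j\le b$, and (a) applied to $L_n^j$ yields
\begin{equation}\label{EqL}
\varphi(b)+\varphi(j)\le\Lambda.
\end{equation}
In part (3), Lemma \ref{LeWind} yields
\begin{equation}\label{EqAv}
\varphi(h)<\frac{h\Lambda}{n-1}\qquad\mbox{for }0<h\le b.
\end{equation}

\begin{claim}\label{Cl1}
Let $G'=K_1\vee(K_{h_1}+\cdots+K_{h_l})$ have order $n$, with $1\le h_i\le b$ for all $i$. If $\lambda(G')\ge\lambda_*$, then we are in part (2) and $G'=L_n^j$.
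\end{claim}

\begin{proof}
By (b) and (\ref{EqPhi}), $\sum_i\varphi(h_i)\ge\Lambda$. In part (3) this contradicts (\ref{EqAv}). In part (2) we have $\sum_ih_i=b+j$. By strict convexity, $\sum_i\varphi(h_i)<\varphi(b)+\varphi(j)$ unless $l=2$ and $\{h_1,h_2\}=\{b,j\}$. Now use (\ref{EqL}).
\end{proof}

Suppose first that $k\ge n-c$. Then we are in part (2), and $b=n-1-k$. If $G$ is 2-connected, then $G$ is $W_{n,c}^k$ or $W_{n,c}^t$ by Lemmas \ref{LeCore}, \ref{LeType}(1) and \ref{LeConv}. If not, Lemma \ref{LeCut} and Claim \ref{Cl1} give $G\subseteq L_n^k$, and hence $G=L_n^k$.

From now on let $k<n-c$, so that $b=c-1$. Claim \ref{Cl1} applied to $W_{n,c}^1=K_1\vee(K_{c-1}+(n-c)K_1)$ gives $\lambda(W_{n,c}^1)<\lambda_*$. By Lemma \ref{LeConv},
\begin{equation}\label{EqAll}
\lambda(W_{n,c}^s)<\lambda_*\quad\mbox{for }1\le s<t,\qquad\mbox{and}\qquad\lambda(W_{n,c}^t)\le\lambda_*.
\end{equation}
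If $G$ is 2-connected, then $G=W_{n,c}^t$ by Lemmas \ref{LeCore} and \ref{LeType}(1). So assume that $G$ is not 2-connected. After joining its components by bridges, we may assume that it is connected. Let its blocks be $B_1,\ldots,B_l$, where $l\ge2$, and let $B_i$ have order $h_i+1$. For $2\le s\le t$ and $h\ge c-1$, put
$$H_h^s=K_{s-1}\vee\bigl(K_{c+1-2s}+(h-c+s)K_1\bigr).$$
This graph has order $h$, and $K_1\vee H_h^s=W_{h+1,c}^s$ for $h\ge c$.

\begin{claim}\label{Cl2}
We have $\lambda(G)\le\lambda(G^*)$ for some graph $G^*=K_1\vee(H_1+\cdots+H_l)$ in which $H_i=K_{h_i}$ if $h_i\le c-1$, and $H_i=H_{h_i}^{s_i}$ with $2\le s_i\le t$ if $h_i\ge c$.
\end{claim}

\begin{proof}
Let $\bx$ be the Perron vector of $G$, and let $v$ be a vertex with the largest entry. Let $u_i$ be the vertex of $B_i$ nearest to $v$. The sets $V(B_i)\setminus\{u_i\}$ partition $V(G)\setminus\{v\}$. In every edge of $B_i$ at $u_i$, replace $u_i$ by $v$. We obtain copies of the blocks that meet only in $v$, and the sum (\ref{EqForm}) does not decrease. Make each copy of order at most $c$ complete. Each larger copy is of type $(c,s_i)$ with $2\le s_i\le t$ by Lemma \ref{LeCore}, and we replace it by the graph given by Lemma \ref{LeType}(2). Again (\ref{EqForm}) does not decrease, and the result is $G^*$.
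\end{proof}

If all $h_i\le c-1$, then $G^*=L_n^j$ by Claim \ref{Cl1}. In that case $G$ has two blocks, of orders $b+1$ and $j+1$. Thus $G\subseteq L_n^j$, and hence $G=L_n^j$.

It remains to exclude the case that some $h_i\ge c$. Let $(1,\by)$ be the Perron vector of $G^*$, and let $\by_i$ be the restriction of $\by$ to $H_i$. By (b),
\begin{equation}\label{EqSum}
\sum_{i=1}^l\Phi(H_i,\by_i)\ge\Lambda.
\end{equation}
Let $\chi$ be the affine function with $\chi(c-1)=\varphi(c-1)$ and $\chi(n-1)=\Lambda$.

\begin{claim}\label{Cl3}
If $h_i\ge c$, then $\Phi(H_i,\by_i)\le\chi(h_i)$.
\end{claim}

\begin{proof}
The vector $\by_i$ is constant on each of the three parts of $H_{h_i}^{s_i}$. Assign the same three values to the parts of $H_h^{s_i}$, for $c-1\le h\le n-1$. Only the size of the independent part depends on $h$, so the resulting value of $\Phi$ is an affine function of $h$. At $h=c-1$ it is at most $\varphi(c-1)$ by (\ref{EqPhi}). At $h=n-1$ it is at most $\Lambda$ by (a) and (\ref{EqAll}).
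\end{proof}

In part (3), (\ref{EqAv}) implies $\chi(h)<h\Lambda/(n-1)$ for $c-1\le h<n-1$. Since $l\ge2$, every $h_i$ is less than $n-1$. So (\ref{EqPhi}), (\ref{EqAv}) and Claim \ref{Cl3} give $\Phi(H_i,\by_i)<h_i\Lambda/(n-1)$ for every $i$. This contradicts (\ref{EqSum}).

In part (2), say $h_1\ge c$. The other graphs $H_i$ have $n-1-h_1\le c-2$ vertices in total. By (\ref{EqPhi}) and Claim \ref{Cl3}, the left side of (\ref{EqSum}) is at most $\chi(h_1)+\varphi(n-1-h_1)$. The function $\chi(h)+\varphi(n-1-h)$ is strictly convex on $[c-1,n-1]$. It is at most $\Lambda$ at $h=c-1$ by (\ref{EqL}), and it equals $\Lambda$ at $h=n-1$. So it is less than $\Lambda$ at the interior point $h_1$, which again contradicts (\ref{EqSum}). \hfill$\Box$

\end{document}
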